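\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\LL}{\mathcal L}
\newcommand{\tm}{\tilde m}

\title[Integral form of Jack--Laurent symmetric functions]{Integral form and a combinatorial formula for Jack--Laurent symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The least common denominator of the coefficients of a Jack--Laurent symmetric function is found, and the corresponding integral form is shown to have coefficients in $\mathbb Z[\alpha,p_0]$. This determines the exact set of parameters for which each function exists. A subtraction-free formula of Knop--Sahi type is given for the monomial expansion. All parameters for which the Laurent Calogero--Moser operator in infinite dimension is diagonalisable are described.
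\end{abstract}

\section{Introduction}

The trigonometric Calogero--Moser--Sutherland (CMS) operator
$$
\LL^{(N)}_k=\sum_{i=1}^N\Bigl(x_i\frac{\partial}{\partial x_i}\Bigr)^2-k\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}\Bigl(x_i\frac{\partial}{\partial x_i}-x_j\frac{\partial}{\partial x_j}\Bigr)
$$
is diagonalised on symmetric Laurent polynomials by the Jack polynomials $P_\chi(x_1,\dots,x_N)$ with parameter $\alpha=-1/k$. Here $\chi$ is a non-increasing sequence of integers. Sergeev and Veselov \cite{SV1} replaced $N$ by a free parameter $p_0$ and obtained the operator
\begin{multline}\label{L}
\LL_{k,p_0}=\sum_{a,b\neq0}p_{a+b}\partial_a\partial_b-k\sum_{a,b>0}(p_ap_b\partial_{a+b}-p_{-a}p_{-b}\partial_{-a-b})\\
-kp_0\sum_{a>0}(p_a\partial_a-p_{-a}\partial_{-a})+(1+k)\sum_{a\ne0}ap_a\partial_a,
\end{multline}
where $\partial_a=a\,\partial/\partial p_a$, on the algebra $\Lambda^\pm=\mathbb C[p_{\pm1},p_{\pm2},\dots]$. By their Theorem 4.1, for {\it generic} $k$ and $p_0$ it has an eigenfunction $P_{\lambda,\mu}$ for every pair of partitions, called the {\it Jack--Laurent symmetric function}. They left open the problem of finding its coefficients in the monomial basis.

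The strongest results on the range of parameters that we know are also theirs, and concern irrational $k$. In \cite{SV2} the existence of $P_{\lambda,\mu}$ is proved for $k\notin\mathbb Q$ and $kp_0\ne m+kn$, where $n,m\in\mathbb Z_{>0}$. In \cite{SV3} the order of the pole at $p_0=n+k^{-1}m$ is found for fixed $k\notin\mathbb Q$. For $\mu=\emptyset$ one has the usual Jack function $P_\lambda$, and much more is known. Knop and Sahi \cite{KS} gave a positive combinatorial formula for $J_\lambda=c_\lambda P_\lambda$, where
$$
c_\lambda=\prod_{(i,j)\in\lambda}\bigl(\alpha(\lambda_i-j)+\lambda'_j-i+1\bigr),
$$
and it shows that $J_\lambda$ has coefficients in $\mathbb Z[\alpha]$.

We are going to find the Laurent analogue of $J_\lambda$ and to remove all restrictions on the parameters. Put
$$
[n,m]=p_0-n+\alpha m,\qquad (p_0)_\rho=\prod_{(i,j)\in\rho}[i-1,j-1],
$$
and let $\varepsilon$ be the evaluation $p_a\mapsto p_0$. Partitions are extended by zero parts. For a pair $\lambda,\mu$ and $n,m\ge0$ define
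$$
T_{nm}=\#\{(i,j)\in\mathbb Z_{>0}^2:\ i-1+\mu'_j=n,\ \ j-1+\lambda_i=m\},
$$
$$
D=\prod_{T_{nm}\ge2}[n,m]^{T_{nm}-1},\qquad \kappa_{n+1}=\min_{0\le i\le n}(\lambda_{i+1}+\mu_{n-i+1}).
$$
The product is finite by Lemma \ref{comb} below, and $\kappa$ is a partition. Note that $T_{nm}\ge2$ forces $n,m\ge1$. For example, if $\lambda=\mu=(2,1)$, then $D=[1,3][2,2]^2[3,1]$ and $\kappa=(4,3,2,1)$.

\begin{thm}\label{main}
{\em i)} The function $J_{\lambda,\mu}=c_\lambda c_\mu D\,P_{\lambda,\mu}$ is a polynomial in $p_{\pm1},p_{\pm2},\dots$ with coefficients in $\mathbb Z[\alpha,p_0]$.

{\em ii)} Its coefficient at $p_1^{|\lambda|}p_{-1}^{|\mu|}$ is $D$, and $\varepsilon(J_{\lambda,\mu})=(p_0)_\kappa$. These two polynomials are coprime, so $c_\lambda c_\mu D$ is the least common denominator of the coefficients of $P_{\lambda,\mu}$.

{\em iii)} The coefficients of $P_{\lambda,\mu}$ are all regular at a point $(k,p_0)\in\mathbb C^2$ if and only if
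$$
\nu_i-j\ne k(\nu'_j-i+1)\quad\text{for }\nu\in\{\lambda,\mu\},\ 1\le j<\nu_i,
$$
and $kp_0\ne m+kn$ whenever $T_{nm}\ge2$.
\end{thm}

\begin{thm}\label{diag}
The operator $\LL_{k,p_0}$ is diagonalisable on $\Lambda^\pm$ if and only if either $k=-1$, or
\begin{equation}\label{good}
k\notin\mathbb Q_{>0}\quad\text{and}\quad kp_0\ne m+kn\ \text{ for all }n,m\in\mathbb Z_{>0}.
\end{equation}
\end{thm}

The exponents in $D$ are the pole orders found in another form in \cite{SV3}; our derivation of them is independent. The exact denominator in both parameters, the integrality, and the criteria for all $(k,p_0)$ appear to be new.

The main idea is to compare two formulas for $P_{\lambda,\mu}$. The first (Section 3) is a subtraction-free formula for the monomial expansion, which solves the problem left open in \cite{SV1}. It has the correct denominator in $\alpha$, but superfluous factors involving $p_0$. The second (Section 4) comes from the binomial formula and has the correct denominator in $p_0$. In Section 5 we deduce Theorem \ref{main} and a version of it polynomial in $k$ (Corollary \ref{kform}). In Section 6 we prove Theorem \ref{diag} and compute the limit of $P_{\lambda,\mu}$ as $p_0\to\infty$. As far as we recall, the polynomiality in Corollary \ref{kform} and the existence of this limit are among the conjectures in Section 10 of \cite{SV2}.

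We prove positivity of the monomial coefficients for two multiples of $J_{\lambda,\mu}$, but not for $J_{\lambda,\mu}$ itself. This is discussed in the last section.

\section{Jack--Laurent symmetric functions and their evaluation}

Until Section 5 the parameters $\alpha$ and $p_0$ are indeterminates. We write $r=l(\lambda)$ and $s=l(\mu)$, and recall some facts from Sections 3 and 4 of \cite{SV1}.

The homomorphism $\varphi_N(p_a)=x_1^a+\dots+x_N^a$, $a\in\mathbb Z$, intertwines $\LL_{k,p_0}$ with $\LL_k^{(N)}$. An element with coefficients rational in $p_0$ is determined by its images for large $N$. In formulas with $N$ variables we always put $p_0=N$. For $N\ge r+s$ let
$$
\chi=(\lambda_1,\dots,\lambda_r,0,\dots,0,-\mu_s,\dots,-\mu_1)\in\mathbb Z^N.
$$
The monomial functions $m_{\lambda,\mu}$ are defined by $\varphi_N(m_{\lambda,\mu})=m_\chi$. They are polynomial in $p_0$ and form a basis of $\Lambda^\pm$. We write $(\tilde\lambda,\tilde\mu)\preccurlyeq(\lambda,\mu)$ if $|\tilde\lambda|-|\tilde\mu|=|\lambda|-|\mu|$ and the partial sums of $\tilde\lambda$ and $\tilde\mu$ do not exceed those of $\lambda$ and $\mu$ respectively. The operator (\ref{L}) is triangular for this order, with diagonal entries
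$$
E_{\lambda,\mu}=\sum_i\bigl(\lambda_i^2+\mu_i^2+k(2i-1)(\lambda_i+\mu_i)\bigr)-kp_0(|\lambda|+|\mu|).
$$
The function $P_{\lambda,\mu}$ is the eigenfunction of the form $m_{\lambda,\mu}+$ lower terms. It satisfies $\varphi_N(P_{\lambda,\mu})=P_\chi$ and $P_{\lambda,\mu}^*=P_{\mu,\lambda}$, where $p_a^*=p_{-a}$.

Define the {\it degree} by $\deg p_a=|a|$.

\begin{lemma}\label{top}
$P_{\lambda,\mu}=P_\lambda P_\mu^*+$ terms of lower degree.
\end{lemma}

\begin{proof}
The top component of $m_{\lambda,\mu}$ is $m_\lambda m_\mu^*$. The terms of (\ref{L}) with $ab<0$ lower the degree. The remaining terms preserve it and form the sum of two usual CMS operators, with eigenfunctions $P_{\tilde\lambda}P^*_{\tilde\mu}$ and eigenvalues $E_{\tilde\lambda,\tilde\mu}$. So the top component of $P_{\lambda,\mu}$ is an eigenfunction of this sum with leading term $m_\lambda m_\mu^*$. It equals $P_\lambda P_\mu^*$, because $E_{\tilde\lambda,\tilde\mu}\ne E_{\lambda,\mu}$ for all lower pairs, already at $k=0$.
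\end{proof}

We will also use the partition and the polynomial
$$
\hat\kappa=(\lambda_1+\mu_1,\dots,\lambda_r+\mu_1,\mu_1,\dots,\mu_s),\qquad
A=\prod_{i=1}^r\prod_{j=1}^{\mu_1}[i-1+\mu'_j,\ j-1+\lambda_i].
$$

\begin{lemma}\label{comb}
We have $T_{nm}=0$ if and only if $(n+1,m+1)\in\kappa$. The polynomial $D$ divides $A$, is coprime to $(p_0)_\kappa$, and satisfies
$$
\frac{(p_0)_{\hat\kappa}}{A}=\prod_{n,m\ge0}[n,m]^{1-T_{nm}}=\frac{(p_0)_\kappa}{D}.
$$
\end{lemma}

\begin{proof}
The map $(i,j)\mapsto(i+\mu'_j,\,j+\lambda_i)$ sends the pairs with $i>r$ or $j>\mu_1$ bijectively onto the complement of $\hat\kappa$ in $\mathbb Z_{>0}^2$. So the exponent of $[n,m]$ in $A$ is $T_{nm}$ if $(n+1,m+1)\in\hat\kappa$, and $T_{nm}-1$ otherwise. This proves the first equality and shows that $D$ is a finite product dividing $A$.

If $(i,j)$ is counted by $T_{nm}$, then $\mu_{n+2-i}=\mu_{\mu'_j+1}\le j-1$. Hence $\kappa_{n+1}\le\lambda_i+\mu_{n+2-i}\le m$.

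Conversely, let $\kappa_{n+1}\le m$. Take the largest $i\le n+1$ with $\lambda_i+\mu_{n+2-i}\le m$ and put $j=m+1-\lambda_i$. Then $\mu_{n+2-i}<j$. If $i\le n$, maximality gives $\mu_{n+1-i}\ge m+1-\lambda_{i+1}\ge j$. Thus in all cases $\mu'_j=n+1-i$, and $T_{nm}\ge1$. This proves the first claim, and the remaining ones follow from it.
\end{proof}

The next statement is a form of the evaluation theorem from Section 7 of \cite{SV2}.

\begin{proposition}\label{eval}
$$
\varepsilon(P_{\lambda,\mu})=\frac{(p_0)_{\hat\kappa}}{c_\lambda c_\mu A}=\frac{(p_0)_\kappa}{c_\lambda c_\mu D}.
$$
\end{proposition}

\begin{proof}
We use the classical formula (\cite{St}; \cite{Ma}, Chapter VI)
$$
P_\chi(1^N)=\prod_{b<b'}\ \prod_{v=0}^{\chi_b-\chi_{b'}-1}\frac{\alpha v+b'-b+1}{\alpha v+b'-b},
$$
whose right hand side equals $(N)_\chi/c_\chi$ when $\chi$ is a partition. The factors with $b\le r$ and $v<\lambda_b$ give $(N)_\lambda/c_\lambda$. Those with $b>r$ give $(N-r)_\mu/c_\mu$. The remaining ones have $b=i\le r$, $b'=N+1-j$ and $v=\lambda_i+c-1$ with $(j,c)\in\mu$. Their product over $j$ telescopes to
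$$
\frac{[i-1,\ \lambda_i+c-1]}{[i-1+\mu'_c,\ \lambda_i+c-1]}.
$$
The product of all numerators is $(N)_{\hat\kappa}$, and that of all denominators is $c_\lambda c_\mu A$. Now apply Lemma \ref{comb}.
\end{proof}

\section{Combinatorial formula}

For a finite multiset $\gamma=\{\gamma_1,\dots,\gamma_l\}$ of integers, with zeros allowed, define the {\it augmented monomial} $\tm_\gamma$ by
$$
\varphi_N(\tm_\gamma)=\sum_{i_1,\dots,i_l\ \mathrm{distinct}}x_{i_1}^{\gamma_1}\cdots x_{i_l}^{\gamma_l}.
$$
By inclusion--exclusion, $\tm_\gamma$ equals $p_{\gamma_1}\cdots p_{\gamma_l}$ plus an integer combination of shorter products. So the $\tm_\gamma$ form a basis of the ring $\mathbb Z[p_a:a\in\mathbb Z]$, in which $p_0$ is included. If $\gamma$ consists of the parts of $\tilde\lambda$, the parts of $-\tilde\mu$ and $h$ zeros, then
\begin{equation}\label{aug}
\tm_\gamma=u_{\tilde\lambda}u_{\tilde\mu}\prod_{i=0}^{h-1}\bigl(p_0-l(\tilde\lambda)-l(\tilde\mu)-i\bigr)\ m_{\tilde\lambda,\tilde\mu},
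\end{equation}
where $u_\nu$ is the product of the factorials of the multiplicities in $\nu$.

In this section we assume that $\mu\ne\emptyset$. The case $\mu=\emptyset$ is classical, and it also follows by applying $*$.

Let $\sigma_{\ell\ell'}$ be the transposition of $x_\ell$ and $x_{\ell'}$, and write $\bar\jmath=N+1-j$. For a box $(i,c)\in\lambda$ define the operator
$$
K_{ic}=\alpha(\lambda_i-c+1)+\lambda'_c-i+1+\sum_{\ell=\lambda'_c+1}^N\sigma_{i\ell}.
$$
For a box $(j,c)\in\mu$ with $c\ge2$ put $v=\mu_j-c+1$ and $z_i=\alpha(\lambda_i+v)+N+1-i-j$, and define
$$
M_{jc}=\Bigl(\alpha v+\mu'_c-j+1+\sum_{\ell=r+1}^{N-\mu'_c}\sigma_{\bar\jmath\ell}\Bigr)(z_r+\sigma_{r\bar\jmath})\cdots(z_1+\sigma_{1\bar\jmath}).
$$
Put $M_{j1}=1$. To the columns of $\lambda$ and $\mu$ we attach the operators
$$
U_c=K_{\lambda'_c,c}\cdots K_{1,c}\prod_{i\le\lambda'_c}x_i,\qquad
V_c=M_{\mu'_c,c}\cdots M_{1,c}\prod_{j\le\mu'_c}x_{\bar\jmath}^{-1}.
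$$
Finally, let
$$
B=\prod_{i=1}^r\Bigl([i+s-1,\lambda_i]\prod_{j=1}^s\prod_{v=1}^{\mu_j-1}[i+j-1,\lambda_i+v]\Bigr).
$$

\begin{thm}\label{formula}
For every $N\ge r+s$
\begin{equation}\label{F}
c_\lambda c_\mu B\,P_\chi=\frac1{(N-r-s)!}\sum_{w\in S_N}w\,V_1\cdots V_{\mu_1}U_1\cdots U_{\lambda_1}(1).
\end{equation}
\end{thm}

For $\lambda=\mu=(1)$ the right hand side is
$$
\sum_{i\ne j}(\alpha x_i+p_1)x_j^{-1}=(p_0-1+\alpha)p_1p_{-1}-\alpha p_0.
$$

The proof adapts the method of Knop and Sahi \cite{KS} to entries of both signs. Let $\mathcal E_\eta$, $\eta\in\mathbb Z^N$, be the non-symmetric Jack polynomials, normalised by $\mathcal E_\eta(1^N)=1$. They are extended to negative entries by $\mathcal E_{\eta+(1^N)}=x_1\cdots x_N\mathcal E_\eta$. Put
$$
\bar\eta_b=\alpha\eta_b-\#\{b'<b:\eta_{b'}\ge\eta_b\}-\#\{b'>b:\eta_{b'}>\eta_b\},
$$
and let $s_b=\sigma_{b,b+1}$. We need the following facts (\cite{KS}, Section 4; see also \cite{Op}):
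\begin{itemize}
\item $\mathcal E_0=1$ and $\mathcal E_{(\eta_2,\dots,\eta_N,\eta_1+1)}(x)=x_N\mathcal E_\eta(x_N,x_1,\dots,x_{N-1})$;
\item if $\eta_b<\eta_{b+1}$, then $\mathcal E_{s_b\eta}=\dfrac{zs_b+1}{z+1}\mathcal E_\eta$, where $z=\bar\eta_{b+1}-\bar\eta_b$;
\item if $\eta_b=\eta_{b+1}$, then $s_b\mathcal E_\eta=\mathcal E_\eta$;
\item if $\eta$ is a permutation of $\chi$, then the average of $\mathcal E_\eta$ over $S_N$ is $P_\chi/P_\chi(1^N)$.
\end{itemize}

Start from $\eta=0$ and label its entries by $1,\dots,N$. Let each entry keep its label when it moves, and use $x_\ell$ as the argument of $\mathcal E_\eta$ at the position of the entry $\ell$. The definition of $\bar\eta$ shows that, under the moves below, the component of $\bar\eta$ at the entry $\ell$ is always $\alpha v_\ell+1-\ell$, where $v_\ell$ is the current value of this entry. So the first two facts take the following form.

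\medskip
(a) Moving the first entry $\ell$ to the end and raising it by one multiplies the function by $x_\ell$. Moving the last entry $\ell$ to the front and lowering it by one multiplies the function by $x_\ell^{-1}$.

(b) If $\ell'$ stands immediately to the left of $\ell$ and $v_{\ell'}<v_\ell$, then their interchange acts on the function by
$$
\frac{z+\sigma_{\ell\ell'}}{z+1},\qquad z=\alpha(v_\ell-v_{\ell'})+\ell'-\ell.
$$

\begin{lemma}\label{block}
Suppose that the entry $\ell$ passes a block $Z$ of $h$ adjacent equal entries, in either direction, by moves {\em(b)} with parameters $z+h-1,\dots,z+1,z$. Then the function is transformed by
$$
\frac{z+\sigma_{\ell Z}}{z+h},\qquad\sigma_{\ell Z}=\sum_{e\in Z}\sigma_{\ell e}.
$$
\end{lemma}

\begin{proof}
The initial function $f$ is symmetric in the variables of $Z$. Let $e$ be the entry passed last and $Z'=Z\setminus e$. For $e'\in Z'$ we have $\sigma_{\ell e}\sigma_{\ell e'}f=\sigma_{\ell e'}\sigma_{ee'}f=\sigma_{\ell e'}f$. Therefore
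$$
(z+\sigma_{\ell e})(z+1+\sigma_{\ell Z'})f=(z+1)(z+\sigma_{\ell Z})f,
$$
and the claim follows by induction on $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
We first build $\lambda$, taking $c=\lambda_1,\dots,1$ in turn. Let $h=\lambda'_c$. Before step $c$ the sequence is $(\lambda_1-c,\dots,\lambda_h-c,0,\dots,0)$, with the labels in their natural order. Move the first $h$ entries to the end by (a). Then return the entries $1,\dots,h$, in this order, to the left of the zeros. By Lemma \ref{block}, the return of the entry $i$ acts by $K_{ic}/[i-1,\lambda_i-c+1]$.

Next we build $\mu$, taking $c=\mu_1,\dots,1$. Let $h=\mu'_c$. Before step $c$ the sequence is
$$
(\lambda_1,\dots,\lambda_r,0,\dots,0,c-\mu_h,\dots,c-\mu_1),
$$
again with the labels in their natural order. Move the last $h$ entries to the front by (a). If $c=1$, stop. Otherwise return the entries $\bar1,\dots,\bar h$, in this order, to the right. The entry $\bar\jmath$ has value $-v$, where $v=\mu_j-c+1$. It passes the entries $1,\dots,r$ with parameters $z_1,\dots,z_r$, and then the block of zeros $r+1,\dots,N-h$ with last parameter $\alpha v+h-j+1$. So its return acts by $M_{jc}$ divided by
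$$
[r+j-1,v]\prod_{i=1}^r[i+j-2,\lambda_i+v].
$$

The final sequence is a permutation of $\chi$. Averaging over $S_N$, we see that the right hand side of (\ref{F}) equals $C\,P_\chi/P_\chi(1^N)$, where
$$
C=\prod_{i=1}^r\prod_{v=0}^{\lambda_i}[i-1,v]\cdot\prod_{j=1}^s\prod_{v=0}^{\mu_j-1}[r+j-1,v]\cdot\prod_{i=1}^r\prod_{j=1}^s\prod_{v=1}^{\mu_j-1}[i+j-2,\lambda_i+v].
$$
Here the factors with $v=0$ come from $N!/(N-r-s)!$. The first two products, together with the factors $j=1$ of the third, give $(N)_{\hat\kappa}$. The factors with $j\ge2$ of the third product give $B/A$. By Proposition \ref{eval} we get $C=c_\lambda c_\mu B\,P_\chi(1^N)$.
\end{proof}

We now expand (\ref{F}) in a way that does not involve $N$. Call a variable {\it marked} from the moment when it first appears in one of the monomial factors of $U_c$ or $V_c$. Write $\langle\beta|\gamma\rangle$ for the product of a monomial $x^\beta$ in the marked variables and of $\tm_\gamma$ in the $N'$ unmarked ones. Displaying only the exponent of one variable $x_\ell$, we have the rules
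\begin{equation}\label{rules}
\begin{aligned}
\langle\,\cdot\,|\gamma\rangle&=\langle0|\gamma\rangle+\sum_g\langle\gamma_g|\gamma\setminus\gamma_g\rangle\qquad\text{when $x_\ell$ becomes marked},\\
\sum_{\ell'\ \mathrm{unmarked}}\sigma_{\ell\ell'}\langle b|\gamma\rangle&=\langle0|\gamma\cup b\rangle+\sum_g\langle\gamma_g|(\gamma\setminus\gamma_g)\cup b\rangle,\\
N'\langle b|\gamma\rangle&=\langle b|\gamma\cup0\rangle+l(\gamma)\langle b|\gamma\rangle.
\end{aligned}
\end{equation}
The first two follow by separating the terms of $\tm_\gamma$ according to which element of $\gamma$, if any, is assigned to the variable $x_\ell$, respectively $x_{\ell'}$. The third follows by counting the unused variables.

The sums in $K_{ic}$ and $M_{jc}$ run exactly over the unmarked variables, and
$$
z_i=N'+\alpha(\lambda_i+v)+(r-i)+(\mu'_c-j)+1.
$$
A transposition of two marked variables interchanges two exponents. The final symmetrisation in (\ref{F}) sends $\langle\beta|\gamma\rangle$ to $\tm_{\beta\cup\gamma}$.

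Call a {\it history} a choice of one summand at each step of this expansion. Its {\it weight} is the product of the scalar coefficients of the chosen summands, and its {\it type} is the final multiset $\beta\cup\gamma$. There are finitely many histories, none of these data depend on $N$, and all weights lie in $\mathbb Z_{\ge0}[\alpha]$.

\begin{corollary}\label{hist}
We have
$$
c_\lambda c_\mu B\,P_{\lambda,\mu}=\sum_{H}\mathrm{weight}(H)\,\tm_{\mathrm{type}(H)},
$$
where the sum is over all histories. In particular, the left hand side has coefficients in $\mathbb Z[\alpha,p_0]$, and $P_{\lambda,\mu}$ is regular at $k=0$ for every $p_0$.
\end{corollary}

\begin{proof}
Only the last claim needs a proof. The weights have degree at most $|\lambda|+(r+1)(|\mu|-s)$ in $\alpha$. The polynomial $c_\lambda c_\mu B$ has exactly this degree in $\alpha$, and its leading coefficient is a non-zero integer. So the quotient is regular at $\alpha=\infty$.
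\end{proof}

Together with (\ref{aug}) this gives all the coefficients of $P_{\lambda,\mu}$ in the basis $m_{\tilde\lambda,\tilde\mu}$. Building $\mu$ in the opposite order replaces $B$ by its divisor $A$, at the cost of weights that are rational in $\alpha$.

\begin{proposition}\label{pos}
The function $c_\lambda c_\mu A\,P_{\lambda,\mu}$ is a linear combination of the $\tm_\gamma$ with coefficients in $\mathbb Q(\alpha)$ that are non-negative for all real $\alpha\ge0$. If $\mu$ is a rectangle, they lie in $\mathbb Z_{\ge0}[\alpha]$.
\end{proposition}

\begin{proof}
Build $\lambda$ as before. Mark $x_{\bar1},\dots,x_{\bar s}$ and move the last $s$ entries to the front by (a). Now take $c=1,\dots,\mu_1-1$ in turn and let $h=\mu'_{c+1}$. Before step $c$ the sequence consists of $\mu'_c$ entries $-c$, then the entries $-\mu_{j'}$ with $j'>\mu'_c$, then $\lambda$, then the zeros. We perform four operations.

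First, move the entries $\bar\jmath$, $j\le h$, to the right past the entries $-\mu_{j'}$ with $j'>\mu'_c$. The parameters $\alpha(c-\mu_{j'})+j'-j$ of these moves do not depend on $N$ and are positive for $\alpha\ge0$. There are no such moves if $\mu$ is a rectangle.

Second, move each entry $i\le r$ to the left past the block $Z=\{\bar1,\dots,\bar h\}$. By Lemma \ref{block} this acts by
$$
\frac{N'+\alpha(\lambda_i+c)+(r-i)+(s-h)+1+\sigma_{iZ}}{[i-1,\lambda_i+c]},\qquad N'=N-r-s.
$$

Third, move each entry $\bar\jmath$, $j\le h$, to the right past the zeros. This acts by
$$
\frac{\alpha c+s-j+1+\sum_{\ell\ \mathrm{unmarked}}\sigma_{\bar\jmath\ell}}{[r+j-1,c]}.
$$

Fourth, move these $h$ entries to the front by (a).

At the end we have a permutation of $\chi$. The denominators involving $N$, including those from $\lambda$ and from the averaging, have product $(N)_{\hat\kappa}$. Since $(N)_{\hat\kappa}/P_\chi(1^N)=c_\lambda c_\mu A$, the rules (\ref{rules}) give the claim.
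\end{proof}

\section{Binomial formula and the poles in $p_0$}

The algebra of shifted symmetric functions over $\mathbb Q(\alpha)$ is freely generated by
$$
p_l^\sharp(\nu)=\sum_i\bigl((\nu_i+k(i-1))^l-(k(i-1))^l\bigr),\qquad l\ge1.
$$
It contains the shifted Jack polynomials $I_\rho$, which vanish at every partition $\nu$ not containing $\rho$ \cite{KS0,OO}. With a suitable normalisation of $I_\rho$, independent of $N$, the binomial formula of Okounkov and Olshanski \cite{OO} reads
\begin{equation}\label{bin}
\frac{P_\nu(1+y_1,\dots,1+y_N)}{P_\nu(1^N)}=\sum_{l(\rho)\le N}\frac{I_\rho(\nu)}{(N)_\rho}P_\rho(y_1,\dots,y_N)
\end{equation}
for partitions $\nu$ of length at most $N$. It also holds for $\nu=\chi$, as an identity of formal series. Indeed, for $\nu=\chi+(b^N)$ the coefficients on both sides are polynomial in $b$, and they agree for large $b$.

For a series $S=\sum_{l\ge1}S_lz^l/l!$ let $I_\rho\{S\}$ be the result of substituting $p_l^\sharp=S_l$ in $I_\rho$. Put $q=e^z$ and $t=e^{kz}$. A partition $\nu$ corresponds to the series $S_\nu(q,t)=\sum_i(q^{\nu_i}-1)t^{i-1}$. The sequence $\chi$ corresponds to
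$$
S_{\lambda,\mu}=S_\lambda(q,t)+t^{p_0-1}S_\mu(q^{-1},t^{-1})
$$
with $p_0=N$. In particular, $I_\rho\{S_{\lambda,\mu}\}$ is a polynomial in $p_0$.

\begin{lemma}\label{van}
If $(n+1,m+1)\in\rho\setminus\kappa$, then $I_\rho\{S_{\lambda,\mu}\}$ is divisible by $[n,m]$.
\end{lemma}

\begin{proof}
We begin with the restriction of shifted Jack polynomials to a fat hook, an idea from \cite{SV0}. Consider the family of series
\begin{equation}\label{fam}
\sum_{i=1}^ne^{\xi_iz}+\frac{1-q}{1-t}\sum_{j=1}^me^{\zeta_jz}+\frac{q^mt^n-1}{1-t}.
\end{equation}
Their constant term is zero and their coefficients are polynomial in $\xi$ and $\zeta$. Suppose that $\nu_{n+1}\le m$. Summing over the first $n$ rows, and then over the columns of the rest of $\nu$, we see that $S_\nu$ has the form (\ref{fam}) with
$$
\xi_i=\nu_i+k(i-1),\qquad\zeta_j=j-1+k\max(\nu'_j,n).
$$
These points $(\xi,\zeta)$ are Zariski dense, and no such $\nu$ contains $\rho$. Hence $I_\rho$ vanishes on the whole family (\ref{fam}).

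Since $\kappa_{n+1}\le m$, we can write $n=n_1+n_2$ and $m=m_1+m_2$ with $\lambda_{n_1+1}\le m_1$ and $\mu_{n_2+1}\le m_2$. Represent $S_\lambda$ and $S_\mu$ in the form (\ref{fam}) with the indices $(n_1,m_1)$ and $(n_2,m_2)$. Let $p_0=n-\alpha m$, so that $t^{p_0}=q^mt^n$. Because
$$
\frac{1-q^{-1}}{1-t^{-1}}=\frac tq\cdot\frac{1-q}{1-t},
$$
the sums of exponentials in $S_{\lambda,\mu}$ combine into the first two terms of (\ref{fam}). The remaining terms give
$$
\frac{q^{m_1}t^{n_1}-1}{1-t}+t^{p_0-1}\,\frac{q^{-m_2}t^{-n_2}-1}{1-t^{-1}}=\frac{q^mt^n-1}{1-t}.
$$
So at $p_0=n-\alpha m$ the series $S_{\lambda,\mu}$ belongs to the family (\ref{fam}), and $I_\rho\{S_{\lambda,\mu}\}$ vanishes there.
\end{proof}

\begin{proposition}\label{poly}
The coefficients of $(p_0)_\kappa P_{\lambda,\mu}/\varepsilon(P_{\lambda,\mu})$ belong to $\mathbb Q(\alpha)[p_0]$.
\end{proposition}

\begin{proof}
Denote this function by $F$, and let $\hat p_j$ be the power sums in $y$. The substitution $x_i=1+y_i$ corresponds to the homomorphism
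$$
\psi(p_a)=p_0+\sum_{j\ge1}\binom aj\hat p_j.
$$
By (\ref{bin}) we have
$$
\psi(F)=\sum_\rho\frac{(p_0)_\kappa}{(p_0)_\rho}\,I_\rho\{S_{\lambda,\mu}\}\,P_\rho(y),
$$
since in each degree both sides are rational in $p_0$ and agree for all large $p_0=N$. The linear factors of $(p_0)_\rho$ are distinct. So by Lemma \ref{van} all coefficients of $\psi(F)$ are polynomial in $p_0$.

Choose $M$ such that $F$ involves only $p_a$ with $|a|\le M$, and put $\hat p_j=0$ for $j>2M$. The square matrix $\binom aj$ with $0<|a|\le M$ and $1\le j\le2M$ is invertible, because a polynomial of degree at most $2M$ with $2M+1$ zeros vanishes. Hence $\psi$ becomes an affine change of variables that is invertible over $\mathbb Q[p_0]$. So $F$ is also polynomial in $p_0$.
\end{proof}

\section{Integral form of Jack--Laurent symmetric functions}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{eval},
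$$
J_{\lambda,\mu}=(p_0)_\kappa P_{\lambda,\mu}/\varepsilon(P_{\lambda,\mu}).
$$
By Proposition \ref{poly}, every coefficient $f$ of $J_{\lambda,\mu}$ lies in $\mathbb Q(\alpha)[p_0]$. By Corollary \ref{hist} we have $Bf\in\mathbb Z[\alpha][p_0]$. The polynomial $B\in\mathbb Z[\alpha][p_0]$ is monic in $p_0$, so long division shows that $f\in\mathbb Z[\alpha][p_0]$. This proves i).

The coefficient of $p_1^{|\lambda|}$ in $J_\lambda$ is $1$ (see \cite{St}). So by Lemma \ref{top} the coefficient of $p_1^{|\lambda|}p_{-1}^{|\mu|}$ in $J_{\lambda,\mu}$ is $D$. A common divisor of all the coefficients must divide both $D$ and $\varepsilon(J_{\lambda,\mu})=(p_0)_\kappa$. These are coprime by Lemma \ref{comb}, which proves ii).

Since $\mathbb C[\alpha,p_0]$ is a unique factorisation domain, it follows that $P_{\lambda,\mu}$ is regular at a point with $k\ne0$ exactly when $c_\lambda c_\mu D$ does not vanish there. This is the condition in iii). At $k=0$ this condition always holds, and $P_{\lambda,\mu}$ is regular by Corollary \ref{hist}.
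\end{proof}

For example,
$$
J_{1,2}=(p_0-1+2\alpha)\,p_1(p_{-1}^2+\alpha p_{-2})-2\alpha(p_0+\alpha)p_{-1}.
$$
Here $\kappa=(3,1)$ and $D=[1,2]$, while $A=B=[1,1][1,2]$.

\begin{corollary}\label{kform}
Let
$$
A(\nu)=\prod_{(i,j)\in\nu}\bigl(\nu_i-j-k(\nu'_j-i+1)\bigr),
$$
$$
A(\lambda,\mu)=\prod_{i=1}^{l(\lambda)}\prod_{j=1}^{\mu_1}\bigl(j-1+\lambda_i+k(i-1+\mu'_j-p_0)\bigr).
$$
Then $A(\lambda,\mu)A(\lambda)A(\mu)P_{\lambda,\mu}$ has coefficients in $\mathbb Z[k,p_0]$.
\end{corollary}

\begin{proof}
This function equals $(-k)^{|\lambda|+|\mu|+r\mu_1}(A/D)J_{\lambda,\mu}$, so its coefficients lie in $\mathbb Z[k^{\pm1},p_0]$. They have no pole at $k=0$, since $P_{\lambda,\mu}$ has none.
\end{proof}

\section{Special values of the parameters}

We need a simple fact from linear algebra.

\begin{lemma}\label{lin}
Let $M_0+\delta M_1$ be a family of upper triangular matrices with diagonal entries $e_1(\delta),\dots,e_d(\delta)$, where $e_i\not\equiv e_d$ for $i<d$. If $M_0$ is diagonalisable, then the eigenvector $v(\delta)$ with eigenvalue $e_d$ and $v_d=1$ is regular at $\delta=0$.
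\end{lemma}

\begin{proof}
After conjugation by a constant unitriangular matrix we may assume that $M_0$ is diagonal. Then
$$
v_i=\frac{\delta}{e_d-e_i}\sum_{j>i}(M_1)_{ij}v_j.
$$
The denominator is a non-zero polynomial of degree at most one, so the fraction is regular at $\delta=0$. The claim follows by descending induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
If (\ref{good}) holds, then all $P_{\lambda,\mu}$ are regular by Theorem \ref{main}. They are unitriangular in the monomial basis, so they form a basis of eigenfunctions.

Let $k=-1$. By Theorem 7.1 of \cite{SV1}, the specialisation of $P_{\lambda,\mu}$ at $k=-1$ and generic $p_0$ does not depend on $p_0$. By continuity it is an eigenfunction for every $p_0$. These functions form a basis by Lemma \ref{top}.

Now let $k=a/b$ with positive integers $a,b$, and take $\lambda=(a+1,1^{b-1})$. The box $(1,1)$ contributes the factor $\alpha a+b$ to $c_\lambda$, so $P_\lambda$ has a pole at this value of $k$. Apply Lemma \ref{lin} with $\delta=k-a/b$ to the restriction of $\LL_{k,p_0}$ to the span of the $m_\rho$ with $\rho\le\lambda$. It shows that this restriction is not diagonalisable at $k=a/b$, so neither is $\LL_{k,p_0}$.

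It remains to treat $kp_0=m+kn$ with $n,m\ge1$ and $k\ne-1$. Here necessarily $k\ne0$. Let $\lambda=(m^n)$, and let $\lambda^-$ be $\lambda$ without its corner box. For generic parameters, the Pieri formula (\cite{SV1}, Section 5) shows that $P_\lambda p_{-1}-P_{\lambda,1}$ is a multiple of $P_{\lambda^-}$. The coefficient is found by applying $\varepsilon$. Proposition \ref{eval} gives
$$
c_\lambda\,\varepsilon(P_{\lambda,1})=(p_0)_\lambda\frac{[0,m][n,0]}{[n,m]},
$$
and $p_0[n,m]-[0,m][n,0]=\alpha nm$. Therefore
$$
c_\lambda P_{\lambda,1}=J_\lambda p_{-1}-\alpha nm\frac{[n-1,m-1]}{[n,m]}J_{\lambda^-}.
$$
Since $E_{\lambda,1}-E_{\lambda^-,\emptyset}=2[n,m]/\alpha$, it follows that
$$
(\LL_{k,p_0}-E_{\lambda,1})(J_\lambda p_{-1})=-2nm[n-1,m-1]J_{\lambda^-}.
$$
This identity is polynomial in $k^{\pm1}$ and $p_0$, so it holds for all $k\ne0$. When $[n,m]=0$ we have $[n-1,m-1]=1-\alpha\ne0$, and $J_{\lambda^-}$ is a non-zero eigenfunction with eigenvalue $E_{\lambda,1}$. Thus we have a Jordan block.
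\end{proof}

The same lemma applies at $p_0=\infty$.

\begin{proposition}
Let $k\notin\mathbb Q_{\ge0}$ and $\Omega=\sum_{a>0}a\,\partial^2/\partial p_a\partial p_{-a}$. Then
$$
\lim_{p_0\to\infty}P_{\lambda,\mu}=e^{\Omega/k}(P_\lambda P_\mu^*).
$$
\end{proposition}

\begin{proof}
Write $\LL_{k,p_0}=p_0M_0+M_1$ and let $G=\sum_{a\ne0}|a|p_a\,\partial/\partial p_a$ be the degree operator. By (\ref{L}),
$$
M_0=-kG-2\sum_{a>0}a^2\frac{\partial^2}{\partial p_a\partial p_{-a}}=-k\,e^{\Omega/k}Ge^{-\Omega/k}.
$$
Consider the span of $P_\lambda P_\mu^*$ and of all $P_{\tilde\lambda}P^*_{\tilde\mu}$ of lower degree. On this space the operator $M_0+p_0^{-1}M_1$ is triangular, and Lemma \ref{lin} applies with $\delta=p_0^{-1}$. So the limit exists and is the unique eigenvector of $M_0$ with top component $P_\lambda P_\mu^*$. This eigenvector is $e^{\Omega/k}(P_\lambda P_\mu^*)$.
\end{proof}

\section{Concluding remarks}

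By Theorem \ref{main}, the coefficients of $J_{\lambda,\mu}$ in the basis $\tm_\gamma$ belong to $\mathbb Z[\alpha]$. The full analogue of the Knop--Sahi theorem would say that they belong to $\mathbb Z_{\ge0}[\alpha]$, as in
$$
J_{1,1}=(\alpha+1)\tm_{1,-1}+\tm_{1,0,-1}+\tm_{0,0}.
$$
We have not proved this. Corollary \ref{hist} gives such positivity for $(B/D)J_{\lambda,\mu}$. Proposition \ref{pos} gives it for $(A/D)J_{\lambda,\mu}$ when $\mu$ is a rectangle, and gives non-negativity at all real $\alpha\ge0$ for arbitrary $\mu$. The equality $\varepsilon(J_{\lambda,\mu})=\varepsilon(J_\kappa)$ suggests looking for a formula with one step for each box of $\kappa$.

\end{document}
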